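# A short proof of the Grigoriev–Milman criterion for universal Thom–Whitney stratifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoriev and Milman showed that the critical set of a map has a universal Thom–Whitney-(a) stratification if and only if its Glaeser bundle is Lagrangian. Their proof rests on a Sard-type theorem for singular varieties, obtained from resolution of singularities. We give a short proof that uses neither. It covers polynomial maps over every algebraically closed field of characteristic zero, and complex analytic maps. Over the reals we show that the criterion is false as stated, and we prove a corrected version.

## 1. Introduction

### Definitions

We follow [GM]. Let $K$ be $\mathbb R$ or an algebraically closed field of characteristic zero. Let $F:K^n\to K^l$ be a dominant polynomial map, or a dominant analytic map if $K=\mathbb R$ or $\mathbb C$. Assume that $0$ is an isolated critical value, and let $X$ be the set of critical points in $F^{-1}(0)$. Then $\dim X<n$, and all critical points near $X$ lie in $X$.

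For polynomial $F$, *tame* means constructible (semialgebraic over $\mathbb R$), and partitions are finite. For analytic $F$, it means analytically constructible (subanalytic over $\mathbb R$), and partitions are locally finite. Over $\mathbb R$ and $\mathbb C$ we use the Euclidean topology. Other fields are treated in Section 4.

A *bundle* over $A\subset K^n$ is a subset $E\subset A\times(K^n)^*$ whose fibres $E_x$ are linear subspaces. Take the smallest closed bundle over $K^n$ that contains $dF_1,\dots,dF_l$ at all noncritical points. Its restriction to $X$ is the *Glaeser bundle* $G$. It is tame, since it is obtained by taking closures and fibrewise spans finitely many times [Gl, BMP]. Put
$$\mathcal G_k=\{x\in X:\dim G_x=k\}.$$
The bundle $G$ is *Lagrangian* if $G_x=(T_x\mathcal G_k)^\perp$ at every regular point $x$ of every $\mathcal G_k$.

A locally closed tame set $S$ of pure dimension is *Gauss regular* if $x\mapsto T_xS$ extends continuously from its regular points to all of $S$. We keep the notation $T_xS$ for the extension. A partition $\mathcal S$ of $X$ into Gauss regular strata defines a bundle
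$$B(\mathcal S)_x=(T_xS)^\perp\qquad(x\in S\in\mathcal S).$$

Such a partition is a *TWG-stratification* if it satisfies Whitney's condition (a) and Thom's condition. The first says that $B(\mathcal S)$ is closed. The second says that $B(\mathcal S)$ contains all limits over $X$ of the spans of the $dF_j$ at noncritical points. So, by the minimality of $G$,
$$\mathcal S\text{ is a TWG-stratification}\iff B(\mathcal S)\text{ is closed and contains }G.\tag{1}$$

Write $\mathcal S\preceq\mathcal S'$ if each stratum of $\mathcal S$, at a dense set of its points, has the same germ as a stratum of $\mathcal S'$. Over an algebraically closed field, this says that each irreducible component of a stratum of $\mathcal S$ shares an open dense subset with a component of a stratum of $\mathcal S'$. A TWG-stratification $\mathcal S$ is *universal* if $\mathcal S\preceq\mathcal S'$ for every TWG-stratification $\mathcal S'$.

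### The theorem and its previous proof

**Theorem A** ([GM, Corollary 3.10, Theorem 4.1, Corollary 4.2]). *Let $K\ne\mathbb R$. Then $X$ has a universal TWG-stratification if and only if $G$ is Lagrangian. In that case $\{\mathcal G_k\}$ is the coarsest universal TWG-stratification: in any universal one, the union of the strata of dimension $n-k$ is $\mathcal G_k$.*

The partition $\{\mathcal G_k\}$ is functorial for isomorphisms preserving the fibres of $F$, because closure and span commute with such maps.

The hard implication is "only if", and the only proof I know is that of [GM, §§4–5]. It enlarges a non-Lagrangian component of $\mathcal G_k$ to a Gauss regular set whose tangent space along that component is all of $G^\perp$. The enlargement is cut out by successive hypersurfaces, and limits of tangent spaces must be controlled after each cut. This control comes from a Sard-type theorem for singular varieties. That theorem is proved by embedded desingularization, principalization of an ideal, and estimates in a logarithmic metric.

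### What is new

We keep the idea of enlarging a bad stratum, but observe that **enlarging it by one dimension is enough**. For such an enlargement, a "wing", Whitney's conditions (a) and (b) recover the limiting tangent space from the limiting secant. So only secants need to be controlled, and one elementary minimization does this. The auxiliary Theorems 5.1 and 5.3 of [GM] become unnecessary, and we do not reprove them. No result of [GM] is used.

The second new result concerns $K=\mathbb R$. In [GM, §4], Theorem A is asserted over $\mathbb R$ under the assumption that $G$ is $n$-dimensional over a dense open part of $X$. When a TWG-stratification exists, this assumption reads
$$G_x=(T_xX)^\perp\ \text{ at a dense set of regular points of }X.\tag{H}$$
Call a Gauss regular set $S$ *edgeless* if, for every $x\in S$ and $\xi\in T_xS$, it contains points $x+\tau_i\xi+o(\tau_i)$ with $\tau_i\downarrow0$. Every $C^1$ submanifold is edgeless. A real cusp is not.

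**Theorem B.** *Let $K=\mathbb R$.*

1. *If $G$ is Lagrangian, then $\{\mathcal G_k\}$ is the coarsest universal TWG-stratification.*
2. *If (H) holds and some universal TWG-stratification has edgeless strata, then $G$ is Lagrangian.*
3. *The word "edgeless" cannot be dropped. There is a polynomial $F:\mathbb R^4\to\mathbb R$ satisfying (H) that has a universal TWG-stratification although $G$ is not Lagrangian.*

## 2. Preliminaries and the easy implication

In this section $K=\mathbb R$ or $\mathbb C$. Besides basic complex analytic geometry, we use three classical facts.

**(F1)** Tameness is preserved by Boolean operations, closures, Gauss maps, and projections along projective factors. The regular points of a nonempty tame set $A$ are dense in it. Both its singular set and $\overline A\setminus A$ have dimension less than $\dim A$. See [BCR, BM, Ł].

**(F2)** Given a (locally) finite family of tame subsets of $X$, there is a *Whitney stratification* of $X$ in which each of them is a union of strata [W; V, §2; BCR, §9.7]. The strata are connected tame analytic manifolds. If a stratum $Y$ meets the closure of another stratum $M$, then $Y\subset\overline M$ and $\dim Y<\dim M$ (the frontier condition). If $x_i\in M$ tend to $q\in Y$ and $T_{x_i}M\to T$, then $T$ contains

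- (a) the space $T_qY$, and
- (b) every limit of secant lines joining $x_i$ to points $q_i\in Y$ with $q_i\to q$.

**(F3)** Let $S$ be a complex analytic set of pure dimension $d$. Its tangent cone at $x$ is the set of limits of $(x_i-x)/\tau_i$ with $x_i\in S$ and $\tau_i\downarrow0$. This is an algebraic cone of dimension $d$, contained in the union of the limits of tangent spaces at $x$ [W; C, §§8–9].

If $S$ is Gauss regular, the cone in (F3) must be all of $T_xS$. So *every complex Gauss regular set is edgeless*.

The next two lemmas correspond to Proposition 3.1 and Claim 2.8 of [GM].

**Lemma 1.** *Let $\mathcal S,\mathcal S'$ be partitions of $X$ into Gauss regular sets, with $B(\mathcal S')$ closed. The following are equivalent:*

- (i) $\mathcal S\preceq\mathcal S'$;
- (ii) $B(\mathcal S)\subset B(\mathcal S')$;
- (iii) $\dim S'\le\dim S$ *whenever $S\in\mathcal S$ meets $S'\in\mathcal S'$.*

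*In particular, they hold if $\mathcal S'$ refines $\mathcal S$.*

*Proof.* Under (i), the two bundles agree on a dense subset of each $S\in\mathcal S$. Since $B(\mathcal S)$ is continuous on $S$ and $B(\mathcal S')$ is closed, (ii) follows. Comparing dimensions gives (ii)⇒(iii).

Assume (iii). Let $S$ meet $S'$, and let $A$ be their symmetric difference. The points of $S\cap S'$ where the two germs differ lie in $\overline A\setminus A$, which has dimension less than $\dim S$. This gives (i). ∎

**Lemma 2.** *If $K=\mathbb C$ and a TWG-stratification exists, then (H) holds.*

*Proof.* On a dense open subset, $X$ is a manifold and coincides locally with a stratum. Let $x$ be a point of this subset, so that $G_x\subset(T_xX)^\perp$ by (1). Let $N$ be a linear complement of $T_xX$. It suffices to show that restriction $G_x\to N^*$ is onto.

Choose a nontrivial linear combination $f$ of the $F_j$ with $df(x)=0$. For small nonzero $h\in N$, the point $x+h$ is not in $X$, so $df(x+h)\ne0$. Every limit of $df(x+h)/|df(x+h)|$ as $h\to0$ lies in $G_x$. It therefore vanishes on $T_xX$, and so is nonzero on $N$.

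Hence the holomorphic map $h\mapsto df(x+h)|_N$, from $N$ to $N^*$, has an isolated zero at $0$, and so is open there. Given $\eta\in N^*\setminus\{0\}$, choose $h_i\to0$ with $df(x+h_i)|_N=\eta/i$. Any limit of the normalized differentials at these points is an element of $G_x$ that restricts to a nonzero multiple of $\eta$. ∎

**The easy implication.** Since $G$ is closed, each $\mathcal G_k$ is locally closed and $x\mapsto G_x$ is continuous on it. Suppose $G$ is Lagrangian. Then the $\mathcal G_k$ are Gauss regular and $B(\{\mathcal G_k\})=G$. By (1) and Lemma 1, $\{\mathcal G_k\}$ is a universal TWG-stratification, and every universal $\mathcal S$ has $B(\mathcal S)=G$. This proves the "if" part and the last sentence of Theorem A, and also Theorem B(1).

Conversely, suppose $B(\mathcal S)=G$ for some $\mathcal S$. Then $\mathcal G_k$ is the union of the strata of dimension $n-k$. So $G_x=(T_x\mathcal G_k)^\perp$ at a dense set of regular points of $\mathcal G_k$, and by continuity at all of them. Thus $G$ is Lagrangian.

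Over $\mathbb C$, it therefore remains to prove the proposition below.

## 3. The hard implication

**Proposition.** *Let $K=\mathbb C$. A TWG-stratification $\mathcal S$ with $B(\mathcal S)\neq G$ is not universal.*

*Proof.* Write $B=B(\mathcal S)$.

### Step 1. A stratum that is too small

Let $D=\{x\in X:B_x\ne G_x\}$ and $m=\dim D$. Take a Whitney stratification compatible with $\mathcal S$, $D$ and the $\mathcal G_k$. Let $Y\subset D$ be one of its strata of dimension $m$. By the frontier condition, $D=Y$ near $Y$, and $X$ has the same local dimension $s$ at all points of $Y$. By (H), $D$ has no interior in $X$, so $s>m$.

Let $S_0\in\mathcal S$ contain $Y$. Suppose a point $q\in Y$ were a limit of points of $S_0\setminus Y$. At those points $B=G$. Since $B$ is continuous on $S_0$ and $G$ is closed, we would get $B_q\subset G_q$, contradicting $q\in D$. So $S_0=Y$ near $Y$, and therefore
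$$\dim S_0=m,\qquad T_qY\subsetneq G_q^\perp\quad(q\in Y).\tag{2}$$

From now on we freely *shrink* $Y$, that is, replace it by a nonempty tame open subset.

### Step 2. Coordinates

The map $q\mapsto G_q^\perp$ on $Y$ has tame graph, so it is rational. By (2), after clearing denominators and shrinking $Y$, there is a polynomial vector field $v$ with
$$v(q)\in G_q^\perp\setminus T_qY\qquad(q\in Y).$$
Put $e=n-m-1$. Shrinking $Y$ again, choose polynomials $z,g_1,\dots,g_e$ that vanish on $Y$ and have independent differentials there, labelled so that $dz(v)\ne0$ on $Y$. (For analytic $F$, read "meromorphic" and "entire". These functions exist by Cartan's Theorems A and B.)

Set
$$y_j=dz(v)\,g_j-dg_j(v)\,z,\qquad y=(y_1,\dots,y_e).$$
Along $Y$, the forms $dz,dy_1,\dots,dy_e$ are independent and $dy_j(v)=0$. Add $m$ suitable linear forms $u$ and shrink $Y$. Then $(u,z,y)$ are local coordinates at every $q\in Y$, in which $Y=\{z=0,\ y=0\}$. The $(u,z)$-plane at $q$ is
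$$L_q=T_qY+Kv(q)\subset G_q^\perp .$$

Write $w=(u,z)$. As $x\in X\setminus Y$ tends to $q\in Y$, every limit of $B_x^\perp=G_x^\perp$ contains $L_q$, because $G$ is closed. So for each $\varepsilon>0$ and all $x\in X\setminus Y$ close enough to $q$,
$$\text{each nonzero }\omega\in K^{m+1}\text{ lifts to some }(\omega,\eta)\in B_x^\perp\text{ with }|\eta|<\varepsilon|\omega|.\tag{3}$$

### Step 3. Sliding in the $z$-direction

**Claim.** *Fix $q\in Y$ and $\varepsilon>0$. Let $x=(u,z,y)\in X$ be close enough to $q$, and let $t\in K$ be close enough to $0$. Suppose that $t=0$ or $|z-t|<|t|$. Then $X$ contains a point $(u,t,y')$ with $|y'-y|\le\varepsilon|z-t|$.*

Only $t=0$ is needed over $\mathbb C$. The other case is used in Section 5. The proof is the penalization argument familiar from Ekeland's variational principle [E].

Put $w^*=(u,t)$ and
$$\varphi(w',y')=|y'-y|+\varepsilon|w'-w^*|.$$
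Consider the points of $X$ in the chart at which $\varphi\le\varphi(x)=\varepsilon|z-t|$. They form a compact set inside the neighbourhood where (3) applies. Let $x'=(w',y')$ minimize $\varphi$ on this set.

If $x'\in Y$, then $y'=0$ and $|y|+\varepsilon|t|\le\varphi(x')\le\varepsilon|z-t|$. The hypothesis then forces $t=0$, and $(u,0,0)$ is the required point.

If $x'\notin Y$, we show that $w'=w^*$, so that $x'$ is the required point. Otherwise, lift $\omega=w^*-w'$ to $(\omega,\eta)\in B_{x'}^\perp$ by (3). The stratum through $x'$ is edgeless, so it contains points $x'+\tau(\omega,\eta)+o(\tau)$ for a sequence $\tau\downarrow0$. At these points
$$\varphi\le\varphi(x')-\tau\bigl(\varepsilon|\omega|-|\eta|\bigr)+o(\tau)<\varphi(x'),$$
a contradiction. This proves the Claim.

### Step 4. A wing

After shrinking $Y$, we find a tame set $Z$ with $Y\subset Z\subset X$ such that, at every $q\in Y$,
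$$\dim_qZ=m+1,\qquad |y|=o(|z|)\ \text{ as }(u,z,y)\in Z\text{ tends to }q.\tag{4}$$

Put $r=s-m-1\geq0$ and $X_0=X\cap\{z=0\}$. By (3), $dz$ is nonzero on the tangent spaces to the strata at the points of $X\setminus Y$ near $Y$. Since also $\dim Y<s$, we have $\dim X_0\le s-1=m+r$ near $Y$.

Let $\Gamma\subset\mathbb C^n\times\mathbb P^{e-1}$ be the closure of
$$\{(x,[y(x)]):x\in X_0,\ y(x)\ne0\}.$$
By (F1), the part of $\Gamma$ over $Y$ has dimension less than $m+r$. So its fibre over some point of $Y$ is empty or has dimension less than $r$. That fibre misses $\{\ell=0\}$ for a generic linear map $\ell:\mathbb C^e\to\mathbb C^r$. Shrink $Y$ so that all fibres over $Y$ miss $\{\ell=0\}$. By compactness of projective space, each $q\in Y$ then has a constant $c$ such that
$$|y|\le c\,|\ell(y)|\quad\text{on }X_0\text{ near }q.$$

Define
$$Z=X\cap\{\ell(y)=0\}.$$
Given $\varepsilon>0$ and $(u,z,y)\in Z$ close to $q$, the Claim provides $(u,0,y')\in X_0$ with $|y'-y|\le\varepsilon|z|$. Since $\ell(y)=0$,
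$$|y|\le|y-y'|+c\,|\ell(y'-y)|\le(1+c\|\ell\|)\,\varepsilon|z|.$$
This is the estimate in (4). It shows that $Z\cap\{z=0\}=Y$ near $q$, so $\dim_qZ\le m+1$. On the other hand, $Z$ is cut out of $X$ by $r$ equations, so $\dim_qZ\ge s-r=m+1$.

### Step 5. Making the wing a stratum

Take a Whitney stratification $\mathcal W$ of $X$ compatible with $\mathcal S$, $D$, $Y$ and $Z$. Shrink $Y$ to an $m$-dimensional stratum of $\mathcal W$. Let $U$ be the union of the strata of $\mathcal W$ whose closures contain $Y$, and put $Z'=Z\cap U$.

By the frontier condition, $U$ is open in $X$, and its strata other than $Y$ have dimension greater than $m$. Hence $U\cap D=Y$. By (4), $Z'\setminus Y$ is a nonempty union of strata of dimension $m+1$. The frontier condition then shows that $Z'$ is closed in $U$.

Let $x=(u,z,y)\in Z'\setminus Y$ tend to $q\in Y$. By (4), the secant joining $x$ to $(u,0,0)\in Y$ tends to the $z$-axis. By conditions (a) and (b), every limit of $T_xZ'$ contains $L_q$. It equals $L_q$, since both have dimension $m+1$. So $Z'$ is Gauss regular, and $T_qZ'=L_q\subset G_q^\perp$ for $q\in Y$.

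Let $\mathcal S'$ be the partition of $X$ into the following Gauss regular sets:

- the set $Z'$;
- the nonempty sets $(S\cap U)\setminus Z'$, for $S\in\mathcal S$;
- the strata of $\mathcal W$ outside $U$.

Put $B'=B(\mathcal S')$. The bundle $B(\mathcal W)$ is closed by condition (a), and $\mathcal W$ refines both $\mathcal S$ and $\mathcal S'$. So Lemma 1 gives
$$G\subset B\subset B(\mathcal W),\qquad B'\subset B(\mathcal W).$$

*The bundle $B'$ contains $G$.* Over $Y$ this was just shown. Over $U\setminus Z'$ we have $B'=B=G$. Everywhere else $B'=B(\mathcal W)$.

*The bundle $B'$ is closed.* Over $U$, it is the union of $G|_U$ and the bundle $(TZ')^\perp$, and both are closed over $U$. A limit point of $B'$ over a point outside $U$ lies in $B(\mathcal W)$, which equals $B'$ there.

By (1), $\mathcal S'$ is a TWG-stratification. Its stratum $Z'$ has dimension $m+1$ and meets $S_0$, which has dimension $m$. By Lemma 1, $\mathcal S$ is not universal. ∎

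This proves Theorem A over $\mathbb C$, for both polynomial and analytic maps.

## 4. Other algebraically closed fields

Over a general algebraically closed field of characteristic zero, the definitions are read in the Zariski topology. Gauss regularity means that the closure of the graph of the Gauss map has exactly one point over each point of $S$. For constructible sets over $\mathbb C$, these definitions agree with those above. Lemma 1 and the easy implication keep their proofs, so only the Proposition needs to be transferred.

The data $F,\mathcal S$ are defined over a countable algebraically closed subfield $k\subset K$, which we embed in $\mathbb C$. Closures, regular loci, tangent spaces and spans commute with extensions of algebraically closed fields. So over $\mathbb C$, $\mathcal S$ is still a TWG-stratification with $B(\mathcal S)\ne G$. By the Proposition, there is a TWG-stratification $\mathcal S'$ over $\mathbb C$ with $B(\mathcal S)\not\subset B(\mathcal S')$.

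Treat the coefficients of the polynomials defining $\mathcal S'$ as parameters. The operations just listed are constructible in families. Hence the parameter values that give a TWG-stratification with $B(\mathcal S)\not\subset B(\mathcal S')$ form a constructible set defined over $k$. This set is nonempty, so it has a $k$-point. That point gives a stratification over $K$ showing that $\mathcal S$ is not universal. Theorem A is proved. ∎

## 5. The real case

### Proof of Theorem B(2)

We prove the Proposition over $\mathbb R$, assuming (H) and that the strata of $\mathcal S$ are edgeless. Steps 1, 3 and 5 are unchanged. In Step 2, shrink $Y$ to a small piece on which $q\mapsto G_q$ is analytic, and take $v,z,g_j$ analytic and tame on a small ball. Only Step 4 needs a different argument.

We have $Y\subset\overline{X\setminus Y}$. By (3) and edgelessness, each point of $X\setminus Y$ near $Y$ is a limit of points of $X\cap\{z\ne0\}$. After shrinking $Y$ and possibly changing the sign of $z$, we may therefore assume that $Y\subset\overline{X\cap\{z>0\}}$.

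Fix $q\in Y$ and $\varepsilon>0$. Let $(u,0,0)$ be close to $q$, and let $t>0$ be small. Apply the Claim to a sequence of points of $X\cap\{z>0\}$ tending to $(u,0,0)$, and pass to a limit. This gives a point $(u,t,y)\in X$ with $|y|\le\varepsilon t$.

For $(u,t)$ in a small half-box $t\ge0$, let $\sigma(u,t)$ be the lexicographically first among the $y$ of least norm with $(u,t,y)\in X$. Shrink $Y$ to the interior of the face $t=0$. The graph $Z$ of $\sigma$ is tame, and it satisfies (4) by the preceding paragraph. ∎

### Proof of Theorem B(3)

The example builds on the polynomial $x^3+xy^4$ of [GM, Remark 2.9]. As in that remark, closures are Euclidean. On $\mathbb R^4$, with coordinates $(x,y,z,w)$, put
$$g_1=z^2(1+y^4)-(y^2-x^2)^3,\qquad g_2=y^2(1+z^4)-(z^2-x^2)^3,$$
$$g=g_1g_2,\qquad F=w^3+wg^2 .$$
Then $dF=(3w^2+g^2)\,dw+2wg\,dg$. So $0$ is the only critical value, and $X=X_1\cup X_2$ with $X_i=\{w=g_i=0\}$. Off $X$, the form $dF$ is proportional to
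$$dw+\lambda\,dg,\qquad\lambda=\frac{2wg}{3w^2+g^2}\in[-1,1].\tag{5}$$

*The set $X$.* Inside $\{w=0\}$, the surface $X_1$ is the union of the two graphs
$$z=\pm(y^2-x^2)^{3/2}(1+y^4)^{-1/2},\qquad|x|\le|y|.$$
Where the graphs meet, both gradients vanish. So $X_1$ is Gauss regular, and $T_0X_1$ is the $(x,y)$-plane. Likewise $X_2$ is Gauss regular, lies in $\{|x|\le|z|\}$, and $T_0X_2$ is the $(x,z)$-plane.

We have $|z|<|y|$ on $X_1\setminus\{0\}$ and $|y|<|z|$ on $X_2\setminus\{0\}$. Hence $X_1\cap X_2=\{0\}$, and $S=X\setminus\{0\}$ is Gauss regular.

*The bundle $G$.* Define a closed bundle $E$ over $X$ by
$$E_a=(T_aS)^\perp\quad(a\in S),\qquad E_0=\operatorname{span}(dy,dz,dw).$$
It contains $dw$ and $dg$ at every point of $X$, so (5) gives $G\subset E$.

The points of $S$ where $dg\ne0$ are dense in $X$. Approaching such a point along $g=0$ gives $\lambda=0$, and approaching it along $w=g$ gives $\lambda=1/2$. So $G=E$ at these points. Taking closures and spans gives $G=E$ everywhere.

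Thus (H) holds. But $\mathcal G_3=\{0\}$ has dimension $0$ rather than $1$, so $G$ is not Lagrangian.

*Universality.* By (1), $\mathcal S=\{S,\{0\}\}$ is a TWG-stratification, and $B(\mathcal S)=G$ away from $0$. Let $\mathcal S'$ be any TWG-stratification, and let $S'$ be its stratum through $0$. Then $T_0S'$ lies in $G_0^\perp$, which is the $x$-axis.

If $\dim S'=1$, then $X$ contains an arc ending at $0$ and tangent to the $x$-axis. This is impossible, because $|x|\le\max(|y|,|z|)$ on $X$. So $\dim S'=0$, and $B(\mathcal S)\subset B(\mathcal S')$. By Lemma 1, $\mathcal S$ is universal. ∎

Both strata are Zariski locally closed, so the example also applies if only such strata are admitted. It exposes a step of [GM] that fails over $\mathbb R$: the proof of Theorem 5.3(iii) there assumes that one equation lowers local dimension by at most one.
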